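# Zeta functions of ultradifferentiable intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much regularity an interval map with a neutral fixed point needs for its zeta function and its dynamical determinant to continue beyond the unit disc. For a generic $\mathcal C^\infty$ map, the unit circle is a natural boundary. When the neutral branch is $x+x^{1+\alpha}h(x)$, the threshold is the Gevrey class of order $1+1/\alpha$. More precisely, we characterize the Denjoy–Carleman classes in which both functions always continue to $\mathbb C\setminus[1,\infty)$, and those in which they always continue past the unit circle.

---

The zeta function of a uniformly expanding Markov map is meromorphic on $\mathbb C$, whether the map is real-analytic [13] or only $\mathcal C^\infty$ [14]. For maps with a neutral fixed point, the analytic case was settled by Rugh [15], who continued the zeta function to the slit plane $\mathbb C\setminus[1,\infty)$. The differentiable case is posed as an open problem by Bonanno and Castorrini [3]. We solve it here for interval maps with full branches. In the $\mathcal C^\infty$ category the answer is negative.

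**Theorem 1.** *For a generic $\mathcal C^\infty$ intermittent map, neither the zeta function $\zeta$ nor the dynamical determinant $d$ continues meromorphically across any point of the unit circle.*

Let us define the terms. Fix $\alpha>0$ and closed intervals $I_0=[0,p],I_1,\dots,I_B$ in $[0,1]$, with disjoint interiors and $B\ge1$. An *intermittent map* $T$ is a family of diffeomorphisms $T_j:I_j\to[0,1]$, with inverses $g_j$, such that
$$T_0(x)=x+x^{1+\alpha}h(x),\qquad h(0)>0,\qquad T_0'>1\text{ on }(0,p],$$
and $0<|g_j'|<1$ for $j\geq1$. The *data* $h,g_1,\dots,g_B$ are assumed smooth near their intervals of definition. We say that $T$ is analytic, or belongs to some other class, when its data do. "Generic" means residual for the $\mathcal C^\infty$ topology on the data. The Pomeau–Manneville maps and the maps of [11] are of this type. For $z$ in the unit disc $\mathbb D$, set
$$\zeta(z)=\exp\sum_{n\ge1}\frac{z^n}{n}\sum_{T^nx=x}\frac1{|(T^n)'(x)|},\qquad d(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{\substack{T^nx=x\\x\ne0}}\frac1{|1-(T^n)'(x)|}\Big).$$

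Rugh's theorem nevertheless holds well beyond the analytic class. To a Denjoy–Carleman class $\mathcal C^M$ (see §1) we attach the number
$$\tau(M)=\limsup_{k\to\infty}\big(M_k/k!^{1/\alpha}\big)^{1/k}.$$

**Theorem 2.**

1. *If $\tau(M)=0$, then for every intermittent map of class $\mathcal C^M$, $d$ continues holomorphically and $\zeta$ meromorphically to $\mathbb C\setminus[1,\infty)$.*
2. *If $0<\tau(M)<\infty$, they continue in the same way to $\{|z|<R\}\setminus[1,R)$, for some $R>1$ depending on the map. However, for every disc $U$ centred on the unit circle, there is a map of class $\mathcal C^M$ for which neither function continues meromorphically to $\mathbb D\cup U$.*
3. *If $\tau(M)=\infty$, every analytic intermittent map is a $\mathcal C^\infty$ limit of maps of class $\mathcal C^M$ for which neither function continues meromorphically across any point of the unit circle.*

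Inducing was applied to zeta functions of such maps in [8, 12]. For differentiable maps, Bonanno and Castorrini [3] continue weighted zeta functions inside the unit disc. They also propose a method for going further, which requires a potential that is negative at the neutral point, and they leave open the potential $-\log|T'|$ considered here. They conjecture that the induced transfer operator always continues to the slit plane, with a view to continuing $\zeta$. Theorem 1 rules out that conclusion, while Theorem 5 below proves a version of their conjecture on Gevrey spaces. Natural boundaries caused by non-Markov combinatorics [4] are a different phenomenon, since our maps have full branches.

The exponent $1+1/\alpha$ has a simple heuristic explanation. An orbit that needs $n$ steps to leave the neutral point starts with steps of size $n^{-1-1/\alpha}$. An $s$-Gevrey perturbation oscillating at this scale can have amplitude $\exp(-n^{(1+1/\alpha)/s})$, and this must compete with $|z|^n$. For $\alpha=1$ we find the Gevrey order $2$, which also appears in the theory of scattering resonances [6, 7].

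Several of our tools come from earlier work. Fatou coordinates were used in this context by Rugh [15], and combined with summation formulae by Wormell [17]. We make them almost holomorphic in the sense of Dyn'kin [5], and we apply Lindelöf's summation method [10]. From Jézéquel [9] we take the device of making a transfer operator trace class on a Fourier-weighted Hilbert space adapted to the regularity of the map, and of computing traces in the Fourier basis.

We gather facts on ultradifferentiable functions in §1 and on inducing in §2. The continuation is constructed in §3, and the obstructions to it in §4. Examples, including surface diffeomorphisms, are given in §5. The appendix treats general weights.

## 1. Denjoy–Carleman classes

Let $M=(M_k)_{k\ge0}$ be a non-decreasing, logarithmically convex sequence with $M_0=1$. A function $f$ is of class $\mathcal C^M$ on an interval if $|f^{(k)}|\le CR^kk!M_k$ there, for some $C,R>0$ and all $k$. Throughout, we write
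$$\gamma=\frac{\alpha}{1+\alpha},\qquad \omega(\xi)=\log\sup_{k\ge0}\frac{\xi^k}{k!M_k}\quad(\xi>0).$$

**Lemma 3.** *We have $\liminf_{\xi\to\infty}\xi^{-\gamma}\omega(\xi)\le\gamma^{-1}\tau(M)^{-\gamma}$.*

*Proof.* Suppose that $\omega(\xi)\ge\mu\xi^\gamma-C$ for all $\xi$, with $\mu>0$. By logarithmic convexity,
$$k!M_k=\sup_{\xi>0}\xi^ke^{-\omega(\xi)}\le e^C\Big(\frac{k}{e\gamma\mu}\Big)^{k/\gamma}\le e^C(\gamma\mu)^{-k/\gamma}k!^{1/\gamma}.$$
Hence $\tau(M)\le(\gamma\mu)^{-1/\gamma}$. ∎

In the rest of this section, and in §3, we assume that $\tau(M)<\infty$ and use the following convention. *An estimate containing the letter $a$ is asserted for some $a>0$ if $\tau(M)>0$, and for every $a>0$ if $\tau(M)=0$.* We may multiply $a$ by a fixed small constant from one line to the next. Multiplicative constants $C$ may depend on $a$. Functions, domains and the numbered constants $c_0,C_0,C_1$ do not.

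A function defined near a compact interval is *admissible* if it has a $\mathcal C^1$ extension to a complex neighbourhood, denoted by the same letter, such that
$$|\bar\partial f(x)|\le C\exp(-a|\operatorname{Im}x|^{-\alpha}).$$
If $f$ is real on the real axis, then $|\operatorname{Im}f(x)|\le C|\operatorname{Im}x|$. By the chain rule, admissibility is therefore preserved by composition with real admissible functions and by inversion of real diffeomorphisms. It is also preserved by sums, products and holomorphic functions of admissible functions.

We shall repeatedly use Stokes' formula for a compactly supported $\mathcal C^1$ function,
$$\int_{\mathbb R}F\,\mathrm dx=\pm2i\int_{\pm\operatorname{Im}x>0}\bar\partial F\,\mathrm d^2x,\tag{1}$$
together with the inequality
$$\lambda y+ay^{-\alpha}\ge(\lambda y)^\gamma(ay^{-\alpha})^{1-\gamma}=a^{1-\gamma}\lambda^\gamma\qquad(\lambda\ge0,\ y>0).\tag{2}$$

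There are admissible cutoff functions whose extensions have compact support in a prescribed complex neighbourhood. To build them, start from $\exp(-x^{-2\alpha})\mathbf 1_{x>0}$, extended as $\exp(-x^{-2\alpha})\vartheta(\arg x)$ with $\vartheta$ a narrow cutoff equal to $1$ near $0$. Then form the usual quotients and products, and cut off in $\operatorname{Im}x$. On the real line these functions are Gevrey of order $1+\frac1{2\alpha}<\frac1\gamma$.

**Lemma 4.** *Functions of class $\mathcal C^M$ are admissible. So are the derivatives of admissible functions.*

*Proof.* Let $\chi$ be a cutoff as above, equal to $1$ near the interval. If $f\in\mathcal C^M$, then $F=\chi f$ satisfies $|F^{(k)}|\le CR^kk!^{1/\gamma}$ for some $R$, and for every $R>0$ when $\tau(M)=0$. Hence
$$|\widehat F(\xi)|\le C\exp(-a|\xi|^\gamma).$$
If $f$ is admissible, (1) and (2) give the same bound for $\chi f$, and hence for $F=(\chi f)'$. It remains to extend a function $F$ satisfying this bound.

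Write $|\widehat F|=Ae^{-4\varpi}$, with $A$ so large that $\varpi\ge1$. Then $\varpi(\xi)\ge a|\xi|^\gamma$ for large $|\xi|$. Take $\vartheta\in\mathcal C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$F(x+iy)=\frac1{2\pi}\int e^{i(x+iy)\xi}\,\vartheta\Big(\frac{y\xi}{\varpi(\xi)}\Big)\widehat F(\xi)\,\mathrm d\xi .$$
This function is $\mathcal C^1$. The integrand of $\bar\partial F$ is $O(|\xi|e^{-2\varpi(\xi)})$ and vanishes unless $|y\xi|\ge\varpi(\xi)$. For small $y$, this condition forces $|y||\xi|^{1-\gamma}\ge a$, and thus $\varpi(\xi)\ge a^{1+\alpha}|y|^{-\alpha}$. The required bound follows. ∎

## 2. The induced system

Let $T$ be any intermittent map. Put $J=[p,1]$, and fix $\kappa<1$ such that $|g_j'|<\kappa$ on $[0,1]$ for $j\ge1$. The maps
$$G_{j,n}=g_j\circ g_0^n,\qquad(j,n)\in\mathcal A=\{1,\dots,B\}\times\mathbb Z_{\geq0},$$
are $\kappa$-contractions of $J$ whose images have disjoint interiors. For a word $\mathbf i=((j_1,n_1),\dots,(j_m,n_m))$, let $G_{\mathbf i}$ be the corresponding composition. Let $\lambda_{\mathbf i}$ be its derivative at its fixed point, and put $|\mathbf i|=\sum_k(n_k+1)$.

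Every periodic orbit other than $\{0\}$ corresponds to a word, up to cyclic permutation. Therefore
$$\log d(z)=-\sum_{m\ge1}\frac1m\sum_{\mathbf i\in\mathcal A^m}z^{|\mathbf i|}\frac{|\lambda_{\mathbf i}|}{1-\lambda_{\mathbf i}}.\tag{3}$$
Define $d_1=((1-z)\zeta)^{-1}$ and $d_2=d/d_1$. Their logarithms are given by (3), with the last fraction replaced by $|\lambda_{\mathbf i}|$ and by $|\lambda_{\mathbf i}|\lambda_{\mathbf i}/(1-\lambda_{\mathbf i})$ respectively.

Near $0$, the quantity $x^{-\alpha}$ increases by $\alpha h(0)+o(1)$ under $g_0$. Hence, uniformly on $J$,
$$g_0^n\sim(\alpha h(0)n)^{-1/\alpha},\qquad (g_0^n)'=n^{-1/\gamma+o(1)},\qquad g_0''\circ g_0^n=O(n^{1/\alpha-1}).$$
So $(\log(g_0^n)')'$ is a partial sum of a series whose $k$th term is $O(k^{-2+o(1)})$. The maps $G_{\mathbf i}$ thus have uniformly bounded distortion, so that $|\lambda_{\mathbf i}|\le C|G_{\mathbf i}(J)|$ and
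$$\sum_{\mathbf i\in\mathcal A^m}|\lambda_{\mathbf i}|\le C\qquad(m\ge1).\tag{4}$$
In particular, $d$ and $d_1$ are holomorphic in $\mathbb D$ and bounded by $(1-|z|)^{-C}$. Since $|\lambda_{\mathbf i}|\le\kappa^m$, the Taylor coefficients of $\log d_2$ are absolutely summable.

## 3. Construction of the continuation

Let $T$ be of class $\mathcal C^M$, with $\tau(M)<\infty$. Choose $\delta>0$ so small that the branches extend to $[0,1+\delta]$ with the same bounds on their derivatives, and that $J'=[p-\delta,1+\delta]$ lies in $(0,2)$. The $G_{j,n}$ map $J'$ into itself. Let $\chi$ be an admissible cutoff supported in the interior of $J'$ and equal to $1$ on $J$. On $2\pi$-periodic functions, define
$$\mathcal L_{j,n}\varphi=\chi\,|G_{j,n}'|\,\varphi\circ G_{j,n},\qquad Q(z)=\sum_{(j,n)\in\mathcal A}z^{n+1}\mathcal L_{j,n}.$$
Let $\mathcal H_\sigma$ be the Hilbert space with squared norm $\sum_ke^{2\sigma|k|^\gamma}|\widehat\varphi(k)|^2$. For $\rho>0$, set
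$$W_\rho=\Big\{s\in\mathbb C:\ \operatorname{Re}s<\rho,\ \ -\tfrac1{\sqrt3}\operatorname{Re}s<\operatorname{Im}s<2\pi+\tfrac1{\sqrt3}\operatorname{Re}s\Big\}.$$
This triangle meets the left half-plane and contains $\{0\le\operatorname{Re}s<\rho,\ 0<\operatorname{Im}s<2\pi\}$.

**Theorem 5.** *For some $\rho>0$, and for every $\rho>0$ if $\tau(M)=0$, there is $\sigma>0$ with the following properties. The series $Q(z)$ converges in the trace class of $\mathcal H_\sigma$ for $z\in\mathbb D$, and $d(z)=\det(I-Q(z))$. Moreover, $s\mapsto Q(e^s)$ continues holomorphically, with values in the trace class, from $\{\operatorname{Re}s<0\}$ to $W_\rho$.*

Thus $d$ continues to $\{|z|<e^\rho\}\setminus[1,e^\rho)$, and also across the open slit from either side. The appendix gives the same result for $d_2$. Since $\zeta=d_2/((1-z)d)$, this yields the positive assertions of Theorem 2.

To prove Theorem 5, we first make the number of iterations of $g_0$ a complex variable. Put
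$$\Sigma_r=\{t:|\arg(t-r)|\le2\pi/3\},\qquad \mathfrak m(t)=\exp\big(-a|t|^{1+\alpha}|\operatorname{Im}t|^{-\alpha}\big).$$
Note that $\mathfrak m(t)\le e^{-a|t|}$.

**Lemma 6.** *There are $r>0$ and $\mathcal C^1$ functions $P,E$ near $\Sigma_r$ with the following properties. For real $t\ge r$, we have $P(t)>0$, $P'(t)<0$, $E(t)\neq0$ and*
$$g_0(P(t))=P(t+1),\qquad E(t+1)=g_0'(P(t))E(t).$$
*On $\Sigma_r$, we have $P(t)\sim(\alpha h(0)t)^{-1/\alpha}$ and $|E(t)|=e^{o(|t|)}$ at infinity, and*
$$|DP(t)|\le C,\qquad|\operatorname{Im}P(t)|\le C|t|^{-1/\gamma}|\operatorname{Im}t|,\qquad|\bar\partial P|+|\bar\partial E|\le C\mathfrak m .$$
*If $T$ is analytic, $P$ can be taken holomorphic.*

*Proof.* Set $X(w)=(\alpha h(0)w)^{-1/\alpha}$ and $\epsilon=\min(1,1/\alpha)$. We work at first in the region where $|w|$ is large and $|\arg w|\le7\pi/8$. There
$$|\operatorname{Im}X(w)|\le\alpha^{-1}|X(w)||\arg w|\le C|w|^{-1/\gamma}|\operatorname{Im}w|.\tag{5}$$
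Call a $\mathcal C^1$ function $v$ *small* if $|v|+|w||Dv|\le C|w|^{-\epsilon}$ and $|\bar\partial v|\le C\mathfrak m$. By (5), $F\circ X-F(0)$ is small whenever $F$ is admissible near $0$. With $h_1=(1+\alpha)h+xh'$, define
$$v(w)=w\Big(1+\frac{h(X(w))}{\alpha h(0)w}\Big)^{-\alpha}-w+1,\qquad V(w)=-\log\Big(1+\frac{h_1(X(w))}{\alpha h(0)w}\Big).$$
These are holomorphic functions of $(1/w,h\circ X)$ and $(1/w,h_1\circ X)$ that vanish at $w=\infty$, so they are small. For real $w$,
$$T_0(X(w))=X(w-1+v(w)),\qquad T_0'(X(w))=e^{-V(w)}.$$

Multiply $v$ and $V$ by $\vartheta(w/R)$, with $R$ large. Here $\vartheta$ is real, supported in $\{|w|\ge1,|\arg w|\le7\pi/8\}$, homogeneous of degree $0$ at infinity, and equal to $1$ near $\{|w|\ge2,|\arg w|\le3\pi/4\}$. The functions are now defined on $\mathbb C$, and are unchanged on $\Gamma=\{|\arg(w-3R)|\le3\pi/4\}$. They are $O((R+|w|)^{-\epsilon})$ and their differentials are $O((R+|w|)^{-1-\epsilon})$, uniformly in $R$.

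For large $R$, the map $w\mapsto w-1+v(w)$ is therefore a diffeomorphism of $\mathbb C$ preserving $\mathbb R$. Its inverse $f$ satisfies $f(w)=w+1-v(f(w))$ and $|f(w)-w-1|\le1/10$. Since $\operatorname{Re}f^n(w)$ increases by at least $9/10$ at each step,
$$\sum_{n\geq0}(R+|f^n(w)|)^{-1-\epsilon}\le CR^{-\epsilon}\qquad(w\in\mathbb C).$$
Hence $\|Df^n-I\|\le CR^{-\epsilon}$ for all $n$. For $F\in\{v,V\}$, the series
$$u_F=\sum_{n\ge1}\big(F\circ f^n-F(f^n(0))\big)$$
converges locally in $\mathcal C^1$. It satisfies $|Du_F|\le CR^{-\epsilon}$ and $u_F-u_F\circ f=F\circ f$.

The sector $\Gamma$ is invariant under $f$. For $w\in\Gamma$, we have $|f^n(w)|\ge(|w|+n)/C$ and $|\operatorname{Im}f^n(w)|\le2|\operatorname{Im}w|$. The first inequality gives $|Du_F|\le C|w|^{-\epsilon}$, so that $u_F=o(|w|)$ on $\Gamma$. Together, they give $\mathfrak m(f^n(w))\le e^{-an}\mathfrak m(w)$, with a smaller $a$ on the right. We now use the inequality
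$$|\bar\partial(F\circ G)|\le|\bar\partial F\circ G|\,|DG|+|DF\circ G|\,|\bar\partial G|.$$
Products of the norms $|Df|$ along orbits are bounded. So this inequality gives first $|\bar\partial f^n|\le C\mathfrak m$ on $\Gamma$, uniformly in $n$, and then $|\bar\partial u_F|\le C\mathfrak m$ on $\Gamma$.

The map $\Theta=\mathrm{id}-u_v$ is a diffeomorphism of $\mathbb C$ preserving $\mathbb R$, and $\Theta\circ f=\Theta+1$. For large $R$, its inverse $\Psi$ satisfies $\|D\Psi-I\|\le1/4$. Since $\arcsin(1/4)<\pi/12$, we have $\Psi(\Sigma_r)\subset\Gamma$ for large $r$. On $\Sigma_r$ we then have $\Psi(t)\sim t$, $|\operatorname{Im}\Psi(t)|\le2|\operatorname{Im}t|$ and $|\bar\partial\Psi|\le C\mathfrak m$. The functions
$$P=X\circ\Psi,\qquad E=\exp(-u_V\circ\Psi)$$
have the required properties. If $h$ is holomorphic, so are $f$ and $\Theta$ on $\Gamma$, and hence so is $P$. ∎

The next lemma continues sums over the number of iterations.

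**Lemma 7.** *Fix $\rho>0$ and a function $\eta(x)=e^{o(x)}$. Let $N\ge1$ be an integer, and let $F$ be $\mathcal C^1$ near $\Sigma_{N-1/2}$, with*
$$|F(\nu)|\le A\eta(|\nu|),\qquad|\bar\partial F(\nu)|\le Ae^{-3\rho|\nu|}.$$
*Then $\sum_{n\ge N}e^{sn}F(n)$ continues holomorphically from $\{\operatorname{Re}s<0\}$ to $W_\rho$. On each compact subset of $W_\rho$ it is bounded by $CAe^{2\rho N}$, with $C$ independent of $F$, $A$ and $N$.*

*Proof.* Let $K_s(\nu)=e^{s\nu}/(e^{2\pi i\nu}-1)$. Write $\nu\in\Sigma_{N-1/2}$ as $r_1+r_2e^{\pm2\pi i/3}$, with $r_1\ge N-\frac12$ and $r_2\ge0$. Then $r_1\le2|\nu|$. On a compact subset of $W_\rho$, the real parts of $se^{2\pi i/3}$ and $(s-2\pi i)e^{-2\pi i/3}$ are at most $-c$ for some $c>0$. Hence
$$|K_s(\nu)|\le C\big(1+\operatorname{dist}(\nu,\mathbb Z)^{-1}\big)e^{r_1\operatorname{Re}s-cr_2}.$$
For $s\in W_\rho$ with $\operatorname{Re}s<0$, apply the Cauchy–Pompeiu formula to truncations of the sector whose boundaries cross $\mathbb R$ at half-integers. In the limit,
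$$\sum_{n\ge N}e^{sn}F(n)=\int_{\partial\Sigma_{N-1/2}}K_sF\,\mathrm d\nu-2i\int_{\Sigma_{N-1/2}}K_s\,\bar\partial F\,\mathrm d^2\nu.$$
Both integrals converge locally uniformly for $s\in W_\rho$. The first is at most $CAe^{2\rho N}$. The second is at most $CA$, because $\rho r_1-3\rho|\nu|\le-\rho|\nu|$. ∎

We can now estimate matrix coefficients. For an operator $\mathcal L$, let $\mathcal L^{kl}$ be the $k$th Fourier coefficient of $\mathcal L(e^{il\,\cdot})$. Put
$$\mathfrak e_{kl}=(1+|k|)(1+|l|)\exp\big(-a^{1-\gamma}(|k|-\kappa|l|)_+^\gamma\big).$$

**Lemma 8.** *We have $|\mathcal L_{j,n}^{kl}|\le Ce^{o(n)}\mathfrak e_{kl}$. If $0<\rho\le a$, then $Q(e^s)^{kl}$ continues holomorphically to $W_\rho$. On compact subsets of $W_\rho$ it satisfies*
$$|Q(e^s)^{kl}|\le C\exp\big(C_1\rho^{1-\gamma}|l|^\gamma\big)\,\mathfrak e_{kl},$$
*where $C_1$ does not depend on $a$ or $\rho$.*

*Proof.* Consider first a fixed branch $G=G_{j,n}$. We have
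$$2\pi\mathcal L_{j,n}^{kl}=\int\chi|G'|e^{i(lG(x)-kx)}\,\mathrm dx.$$
The functions $G$ and $|G'|$ are admissible, and $|\operatorname{Im}G(x)|\le\kappa|\operatorname{Im}x|$ near $J'$. If $|k|\le\kappa|l|$, we bound the integral trivially. Otherwise we apply (1) in the half-plane where $k\operatorname{Im}x<0$, and then (2). This gives $|\mathcal L_{j,n}^{kl}|\le C_n\mathfrak e_{kl}$, so we may discard finitely many values of $n$.

Choose $n_0$ with $g_0^{n_0}(J')\subset P((r,\infty))$, and set $\Phi=P^{-1}\circ g_0^{n_0}-n_0$. This function is admissible near $J'$, and $\Phi'<0$. For $n\ge n_0$,
$$g_0^n=P(\Phi+n),\qquad(g_0^n)'=\frac{(g_0^{n_0})'}{E(\Phi+n_0)}\,E(\Phi+n).\tag{6}$$
With $Y=\Phi^{-1}$, the change of variables $x=Y(t)$ gives
$$\mathcal L_{j,n}^{kl}=\int A(t)e^{-ikY(t)}F(t+n)\,\mathrm dt,\qquad F=E\cdot(|g_j'|\circ P)\cdot e^{il\,g_j\circ P}.$$
The amplitude $A$ is independent of $n,k,l$, and is admissible by Lemma 4. We take its extension supported in a compact set $\mathcal N$ on which $|\operatorname{Im}t|\le1$ and $-\operatorname{Im}Y(t)/\operatorname{Im}t\ge c_0>0$. After increasing $r$, Lemma 6 gives, on $\Sigma_r$,
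$$\begin{aligned}|F(t)|&\le Ce^{o(|t|)}\exp\big(C_0|l||t|^{-1/\gamma}|\operatorname{Im}t|\big),\\ |\bar\partial F(t)|&\le C(1+|l|)\,\mathfrak m(t)\exp\big(C_0|l||t|^{-1/\gamma}|\operatorname{Im}t|\big).\end{aligned}\tag{7}$$

Fix $N_0\geq n_0$ so large that, for $t\in\mathcal N$ and $\nu\in\Sigma_{N_0-1/2}$, we have $t+\nu\in\Sigma_r$, $|t|\le|\nu|/2$ and $C_0|t+\nu|^{-1/\gamma}\le\kappa c_0$. For $t\in\mathcal N$, $n\ge N_0$ and $y=|\operatorname{Im}t|$, we obtain
$$|F(t+n)|\le Ce^{o(n)}e^{\kappa c_0|l|y},\qquad|\bar\partial F(t+n)|\le C(1+|l|)e^{-an-ay^{-\alpha}}e^{\kappa c_0|l|y}.\tag{8}$$
In one of the two half-planes, $|e^{-ikY(t)}|\le e^{-c_0|k|y}$ on $\mathcal N$. Arguing as for a fixed branch gives the first assertion of the lemma.

For the second assertion, put
$$S_s(t)=\sum_{n\ge N_0}e^{sn}F(t+n),\qquad\widetilde S_s(t)=\sum_{n\ge N_0}e^{sn}\bar\partial F(t+n).$$
For $\operatorname{Re}s<0$, we apply (1) term by term and find
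$$\sum_{n\ge N_0}e^{sn}\mathcal L^{kl}_{j,n}=\int_{\mathbb R}Ae^{-ikY}S_s\,\mathrm dt=\pm2i\int_{\pm\operatorname{Im}t>0}\Big(\bar\partial(Ae^{-ikY})\,S_s+Ae^{-ikY}\widetilde S_s\Big)\mathrm d^2t.\tag{9}$$
We may assume that $3\rho$ is smaller than all the values of $a$ used so far. By (8), $\widetilde S_s$ converges for $\operatorname{Re}s<\rho$, and
$$|\widetilde S_s(t)|\le C(1+|l|)e^{\kappa c_0|l|y-ay^{-\alpha}}.$$

To continue $S_s$, we split it at an index depending on the frequency:
$$N=N_0+\big\lceil(|l|/\rho)^\gamma\big\rceil.$$
By (8), the terms with $n<N$ contribute at most $Ce^{2\rho N+\kappa c_0|l|y}$. To the others we apply Lemma 7, with the function $\nu\mapsto F(t+\nu)$. On $\Sigma_{N-1/2}$, the exponent in (7) is at most a fixed multiple of $|l|N^{-1/\alpha}$. Since $\gamma/\alpha=1-\gamma$,
$$\rho N+|l|N^{-1/\alpha}\le2\rho^{1-\gamma}|l|^\gamma+\rho(N_0+1).$$
Thus $S_s(t)$ continues to $W_\rho$, with
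$$|S_s(t)|\le C(1+|l|)\exp\big(C_1\rho^{1-\gamma}|l|^\gamma+\kappa c_0|l|y\big).$$

Both integrals in (9) therefore continue to $W_\rho$. If $|k|\le\kappa|l|$, we use the first. Otherwise we use the second, in the half-plane where $|e^{-ikY}|\le e^{-c_0|k|y}$. There
$$|\bar\partial(Ae^{-ikY})|\le C(1+|k|)e^{-c_0|k|y-ay^{-\alpha}},$$
and (2) concludes the proof. ∎

*Proof of Theorem 5.* Fix $a$ as in Lemma 8 and take $\sigma=a^{1-\gamma}/2$. Let $\rho$ be the largest number such that $\rho\le a$ and $C_1\rho^{1-\gamma}\le\sigma(1-\kappa^\gamma)/2$. It is proportional to $a$, hence arbitrary when $\tau(M)=0$.

In the normalized Fourier basis of $\mathcal H_\sigma$, matrix coefficients are multiplied by $e^{\sigma(|k|^\gamma-|l|^\gamma)}$. We have
$$|k|^\gamma-|l|^\gamma\le(|k|-\kappa|l|)_+^\gamma-(1-\kappa^\gamma)|l|^\gamma,$$
so the bounds of Lemma 8 are summable over $(k,l)$ after this multiplication. The trace norm is at most the sum of the moduli of the matrix coefficients. This proves the convergence of $Q(z)$ and its continuation.

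A product of operators $\mathcal L_{j,n}$ has the form $\varphi\mapsto w\cdot\varphi\circ G_{\mathbf i}$. Here $w$ is smooth, supported in $J'$, and equal to $|G_{\mathbf i}'|$ on $J$. The trace of this product is
$$\sum_{k\in\mathbb Z}\frac1{2\pi}\int w(x)e^{ik(G_{\mathbf i}(x)-x)}\,\mathrm dx=\frac{|\lambda_{\mathbf i}|}{1-\lambda_{\mathbf i}},$$
by the change of variables $u=x-G_{\mathbf i}(x)\in(-2,2)$ and Fourier inversion at $u=0$. Comparing with (3) gives $d(z)=\det(I-Q(z))$ for small $z$, and hence on $\mathbb D$. ∎

**Remark 9.** The operator in the conjecture of [3] is $\varphi\mapsto\sum_nz^{n+1}|(g_0^n\circ g_1)'|\,\varphi\circ g_0^n\circ g_1$, acting on $\mathcal C^k$. On that space it never continues past the unit circle. Indeed, the points $g_0^n(g_1(1/2))$ are polynomially separated. So there is a smooth $\varphi$ equal to $e^{-\sqrt n}$ at the $n$th point when $n$ is a power of $2$, and to $0$ at the others, and Hadamard's gap theorem applies. This argument also covers analytic maps, so it says nothing about $\zeta$. For Theorem 1 we must perturb the map itself.

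## 4. Natural boundaries

In this section $Z$ denotes either $d$ or $d_1$. Let $\mathcal X_R$ be the real Banach space obtained by completing, for the norm
$$\|\beta\|_R=\sup_{k\geq0}\ \sup_{[-1,2]}\frac{|\beta^{(k)}|}{R^kk!M_k},$$
the entire functions of finite norm that are real on $\mathbb R$ and vanish at $0$ and $1$. If $T$ is analytic and $\beta\in\mathcal X_R$ is small, replacing $g_1$ by $g_1+\beta$ defines an intermittent map $T_\beta$ of class $\mathcal C^M$.

**Theorem 10.** *Let $U$ be a disc centred on the unit circle. The maps for which $Z$ continues meromorphically to $\mathbb D\cup U$ form a meagre subset of each of the following spaces:*

- *the space of all $\mathcal C^\infty$ intermittent maps;*
- *the space of the maps $T_\beta$ with $\beta$ in a small ball of $\mathcal X_R$, where $T$ is analytic and either $\tau(M)=\infty$, or $\tau(M)>0$ and $R$ is large enough in terms of $T$, $M$ and $U$.*

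Using countably many discs and Baire's theorem, we deduce Theorem 1 and the negative assertions of Theorem 2.

We detect singularities by a Gaussian average of Taylor coefficients. For $f=\sum f_mz^m$ holomorphic in $\mathbb D$, set
$$\Lambda_{N,\theta}(f)=\sum_{m\geq0}f_m\,e^{i\theta(m-N)}e^{-(m-N)^2/N}.$$

**Lemma 11.** *We have $|\Lambda_{N,\theta}(f)|\le C\sup_{|z|\le e^{-1/N}}|f|$. Suppose in addition that $f$ is holomorphic in $\mathbb D\cup U$, and that, for some $r\in(0,1)$, $e^{s+i\theta}\in U$ whenever $|\operatorname{Re}s|,|\operatorname{Im}s|\le r$. Then, for $N\geq1/r$,*
$$|\Lambda_{N,\theta}(f)|\le C\sqrt N\,e^{-r^2N/4}\sup_{U\cup\{|z|\le e^{-1/N}\}}|f|.$$

*Proof.* The formula for the Fourier transform of a Gaussian gives
$$\Lambda_{N,\theta}(f)=e^{-i\theta N}\sqrt{\frac N{4\pi}}\int_{\operatorname{Re}s=-1/N}f(e^{s+i\theta})\,e^{N(s^2/4-s)}\,\frac{\mathrm ds}i,$$
and the first bound follows. For the second, replace the segment $|\operatorname{Im}s|\le r$ by the other three sides of the rectangle $[-1/N,r]+i[-r,r]$. On the new contour, $\operatorname{Re}(s^2/4-s)\le2/N-\max(r,|\operatorname{Im}s|)^2/4$. ∎

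We now fix an analytic intermittent map $T$, and let $P$ and $\Phi$ be as in (6). Put
$$x_N=P(N),\qquad\Delta=\Delta_N=-P'(N).$$
By Lemma 6 and Cauchy's estimates, $\Delta$ is asymptotic to a positive multiple of $N^{-1/\gamma}$, and
$$P(N+u)=x_N-\Delta\big(u+O(|u|^2/N)\big)\qquad(|u|\le N/2).\tag{10}$$
It also follows from (6) that all the $G_{j,n}$ are holomorphic on $\Omega=\{\operatorname{dist}(\cdot,J)<\delta\}$, for some $\delta>0$. On this set,
$$|G_{j,n}'|\le\kappa,\qquad|G_{j,n}'|\asymp(1+n)^{-1/\gamma},\qquad|G_{j,n}''|\le C|G_{j,n}'|.$$

Let $\Omega_N=\{\operatorname{dist}(\cdot,J)<\Delta\}$. For a sequence $b=(b_n)_{n\geq0}$ of holomorphic functions on $\Omega_N$, put
$$\|b\|=\sup_n\sup_{\Omega_N}\big(|b_n|+(1+n)^{1/\gamma}|b_n'|\big).$$
Replace $G_{1,n}$ by $G_{1,n}+b_n$ and call the new multipliers $\lambda_{\mathbf i}(b)$. Define $Z^b$ by the series of §2, with $\lambda_{\mathbf i}(b)$ in place of $\lambda_{\mathbf i}$ and $\operatorname{sign}(\lambda_{\mathbf i})\lambda_{\mathbf i}(b)$ in place of $|\lambda_{\mathbf i}|$. The map $T_\beta$ corresponds to $b_n=\beta\circ g_0^n$.

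**Lemma 12.** *There are $c,C>0$ such that the following holds for large $N$. On the ball $\|b\|<2c\Delta$, the function $Z^b$ is well defined and holomorphic in $b$. Its derivative $\dot Z$ at $b=0$ satisfies, for $|z|\le e^{-1/N}$,*
$$|\dot Z[b]|\le N^C\|b\|,\qquad|Z^b-Z-\dot Z[b]|\le N^C\|b\|^2\quad\text{if }\|b\|\le c\Delta.$$

*Proof.* For small $c$, the perturbed branches are uniform contractions of $\Omega_N$ into a compact subset. Their periodic points depend holomorphically on $b$ and move by at most $\|b\|/(1-\kappa)$. By the distortion bound, and since $\Delta=o(1/N)$,
$$|\lambda_{\mathbf i}(b)|\le|\lambda_{\mathbf i}|(1+C\|b\|)^m\le|\lambda_{\mathbf i}|e^{m/(2N)}\qquad(\mathbf i\in\mathcal A^m).$$
Moreover, $|1-\lambda_{\mathbf i}(b)|$ is bounded below. Since $|\mathbf i|\ge m$, (4) gives
$$|\log Z^b(z)|\le C\sum_{m\ge1}\frac{e^{-m/(2N)}}m\le C\log N.$$
The lemma follows from Cauchy's estimates in $b$. ∎

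Our perturbations are wave packets tuned to the speed of the orbits near $x_N$. Choose $\varrho$ with $\widehat\varrho\in\mathcal C_c^\infty(-1,1)$ and $\int\varrho=1$. This function is entire and decays rapidly in horizontal strips. For $\theta\in(0,2\pi)$, set
$$\beta_N(x)=\Delta\,\frac{x(1-x)}{x_N}\,\varrho\big(N^{-1/4}y(x)\big)e^{-i\theta y(x)},\qquad y(x)=\frac{x_N-x}\Delta,$$
and $b^N=(\beta_N\circ g_0^n)_{n\geq0}$. Since $\operatorname{Im}y$ is bounded on the sets $g_0^n(\Omega_N)$, we have $\|b^N\|\le N^C$.

The last two factors of $\beta_N$ form a superposition, of bounded total mass, of exponentials with frequencies at most $8/\Delta$. Hence, for large $N$,
$$\sup_{[-1,2]}|\beta_N^{(k)}|\le C(9/\Delta)^k,\qquad\|\beta_N\|_R\le C\exp\omega\Big(\frac9{R\Delta}\Big).\tag{11}$$

**Proposition 13.** *For a dense set of $\theta\in(0,2\pi)$, there is $A_\theta\ne0$ such that, for every polynomial $q$,*
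$$\lim_{N\to\infty}\frac{\Lambda_{N,\theta}(q\,\dot Z[b^N])}{\Delta N^{1/4}}=A_\theta\,q(e^{i\theta}).$$

*Proof.* Suppose that $|n-N|>N^{1/3}$. By (10) and monotonicity on the real axis, $|y\circ g_0^n|\ge N^{1/3}/2$ on $\Omega_N$. The corresponding part of $b^N$ thus has norm $O(N^{-\infty})$, and is negligible by Lemmas 11 and 12. From now on we keep only the indices with $|n-N|\le N^{1/3}$.

For these indices, (6) and (10) give, uniformly on $\Omega$,
$$y\circ g_0^n=n-N+\Phi+O(N^{-1/3}),\qquad g_0^n/x_N\to1.$$
Writing $u_n=N^{-1/4}(n-N)$, we get
$$b_n^N=\Delta e^{-i\theta(n-N)}\Big(\varrho(u_n)e^{-i\theta\Phi}+o(1)(1+|u_n|)^{-2}\Big)\quad\text{on }\Omega.\tag{12}$$

We use the Bergman space of $\Omega'=\{\operatorname{dist}(\cdot,J)<\delta/2\}$ and two standard facts [2, 13]. First, if $\Omega''\Subset\Omega'$, restriction from this space to $H^\infty(\Omega'')$ is nuclear. So an operator bounded from $H^\infty(\Omega'')$ to $H^\infty(\Omega')$ is trace class on the Bergman space, with trace norm at most a constant times its operator norm. Second, let $G$ map $\Omega'$ holomorphically into a compact subset, with fixed point $x$, and let $w\in H^\infty(\Omega')$. Then $\varphi\mapsto w\cdot\varphi\circ G$ has trace $w(x)/(1-G'(x))$. We take $\Omega''=\{\operatorname{dist}(\cdot,J)<(1+\kappa)\delta/4\}$.

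Define $\mathcal L_{j,n}$ and $Q(z)$ on the Bergman space as in §3, without the cutoff and with $|G_{j,n}'|$ continued holomorphically. Then $\sum\|\mathcal L_{j,n}\|_{\mathrm{tr}}<\infty$ and $d=\det(I-Q)$. The same holds after replacing $G_{1,n}$ by $G_{1,n}+\eta b_n^N$, for small complex $\eta$. The derivative of $\mathcal L_{1,n}$ at $\eta=0$ is
$$\dot{\mathcal L}_n\varphi=\pm\big(b_n^N\cdot\varphi\circ G_{1,n}\big)',$$
where $\pm$ is the sign of $g_1'$.

Introduce the rank one operators $\Pi_s\varphi=\varphi(g_1(0))\,\Phi'e^{-s\Phi}$. Since $G_{1,n}\to g_1(0)$ uniformly on $\Omega$, (12) and Cauchy's estimates give, in trace norm,
$$\dot{\mathcal L}_n=\pm\Delta e^{-i\theta(n-N)}\Big(-i\theta\varrho(u_n)\Pi_{i\theta}+o(1)(1+|u_n|)^{-2}\Big).\tag{13}$$

Let $\ell(z)$ be the linear form $H\mapsto\partial_\eta\det(I-Q(z)-\eta H)|_{\eta=0}$ on the trace class. The $m$-linear form in the Fredholm expansion of the determinant has norm at most $1/m!$ (see [16, Chapter 3]). Hence $d$ and $\ell$ have absolutely summable Taylor coefficients. Writing $q(z)\ell(z)=\sum_k\ell_kz^k$, we have
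$$\Lambda_{N,\theta}(q\,\dot d)=\sum_{k\geq0}\sum_ne^{i\theta(k+n+1-N)}e^{-(k+n+1-N)^2/N}\,\ell_k[\dot{\mathcal L}_n].$$
By (13), $\sum_n\|\dot{\mathcal L}_n\|_{\mathrm{tr}}\le C\Delta N^{1/4}$. For fixed $k$, the Gaussian factor tends to $1$ uniformly in $n$, and $N^{-1/4}\sum_n\varrho(u_n)\to1$. Dominated convergence in $k$ gives the stated limit for $Z=d$, with
$$A_\theta=\mp i\theta e^{i\theta}\mathcal F(i\theta),\qquad\mathcal F(s)=\ell(e^s)[\Pi_s].$$

The function $\mathcal F$ is holomorphic for $\operatorname{Re}s<0$ and continuous up to the imaginary axis. For $s$ real and close to $-\infty$,
$$\mathcal F(s)=-d(e^s)\sum_{m\ge0}\big(Q(e^s)^m(\Phi'e^{-s\Phi})\big)(g_1(0))>0,$$
because $\Phi'<0$ on $J$ and $Q(e^s)$ preserves positivity on $J$. By the reflection principle, $\mathcal F$ cannot vanish on an interval of the imaginary axis. This settles the case $Z=d$.

For $Z=d_1=d/d_2$, write $\dot d_1=\dot d/d_2-d\,\dot d_2/d_2^2$. By §2, $1/d_2$ has absolutely summable coefficients. The computation above therefore applies to the first term, with $A_\theta$ divided by $d_2(e^{i\theta})$. The function $d_2$ is the determinant built from the weights $|G_{j,n}'|G_{j,n}'$. The derivatives of the corresponding operators have trace norm $O(\Delta\sup_\Omega|b_n^N|)$. So the sum of the moduli of the coefficients of $\dot d_2$ is $O(\Delta^2N^{1/4})$, and the second term is negligible. ∎

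*Proof of Theorem 10.* Replace $U$ by a smaller concentric disc, so that the continuations under consideration are meromorphic near $\overline U$. Choose $r\in(0,1)$ and an interval $I_U\subset(0,2\pi)$ such that the hypothesis of Lemma 11 on $U$ holds for all $\theta\in I_U$.

Let $K\ge1$ be an integer and $I\subset I_U$ an interval with rational endpoints. Let $\mathcal E_{K,I}$ be the set of maps for which there is a polynomial $q$ such that:

- the degree of $q$ and the moduli of its coefficients are at most $K$;
- $|q(e^{i\theta})|\ge1/K$ for $\theta\in I$;
- $qZ$ continues holomorphically to $\mathbb D\cup U$, and is bounded by $K$ on $U$ and by $K(1-|z|)^{-K}$ on $\mathbb D$.

These countably many sets cover the set that we want to prove meagre. Each Taylor coefficient of $Z$ depends continuously on the map, so they are closed by Montel's theorem. We must show that they have empty interior.

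Suppose that $\mathcal E_{K,I}$ has an interior point. Analytic maps are dense in both spaces, so we may take this point to be an analytic map, which we again call $T$. Choose $\theta\in I$ as in Proposition 13, and set $\eta_N=e^{-r^2N/8}$.

By (11), $\eta_N\beta_N\to0$ in $\mathcal C^\infty$. Moreover, $\omega$ is non-decreasing and $\Delta_N/\Delta_{N+1}\to1$, so Lemma 3 gives
$$\liminf_{N\to\infty}\frac1N\,\omega\Big(\frac9{R\Delta_N}\Big)\le C\,(R\,\tau(M))^{-\gamma}.$$
Here $C$ depends only on the neutral branch, which is fixed in the second space. Under our hypotheses, the right-hand side is less than $r^2/8$. Hence, in the second space, $\|\eta_N\beta_N\|_R\to0$ along a subsequence.

Write $\beta_N=\beta_{N,1}+i\beta_{N,2}$, with $\beta_{N,1},\beta_{N,2}$ entire and real on $\mathbb R$. Let $b^{N,1},b^{N,2}$ be the corresponding sequences, whose norms are at most $\|b^N\|$. For infinitely many $N$, both maps $T_{\eta_N\beta_{N,1}}$ and $T_{\eta_N\beta_{N,2}}$ belong to $\mathcal E_{K,I}$. Let $q_N$ be the product of the three polynomials attached to these two maps and to $T$.

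For $j=1,2$, the function $q_N(Z^{\eta_Nb^{N,j}}-Z)$ is holomorphic in $\mathbb D\cup U$. It is bounded by $N^C$ on $U\cup\{|z|\le e^{-1/N}\}$. By Lemma 11, its image under $\Lambda_{N,\theta}$ is $O(N^C\eta_N^2)$. By Lemma 12, this image also equals
$$\eta_N\Lambda_{N,\theta}\big(q_N\dot Z[b^{N,j}]\big)+O(N^C\eta_N^2).$$
Dividing by $\eta_N$ and combining $j=1,2$, we obtain
$$\Lambda_{N,\theta}\big(q_N\dot Z[b^N]\big)=O(N^C\eta_N).$$

On the other hand, the $q_N$ have bounded degree and coefficients, and $|q_N(e^{i\theta})|\ge K^{-3}$. By Proposition 13, the left-hand side has modulus at least a constant times $\Delta N^{1/4}\asymp N^{1/4-1/\gamma}$. This is a contradiction, since $\eta_N$ decays exponentially. ∎

## 5. Examples

### 5.1. Gevrey maps

For $M_k=k!^{s-1}$, the class $\mathcal C^M$ is the Gevrey class of order $s$. The number $\tau(M)$ equals $0$, $1$ or $\infty$ according as $s$ is less than, equal to, or greater than $1+1/\alpha$. For $\alpha<1$, Gevrey regularity of order $2$ therefore always gives the whole slit plane. For $\alpha=1$, it guarantees only a slit disc. We do not determine the maximal domain of continuation in this critical case.

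The transition is finer than the Gevrey scale, since natural boundaries already occur for $M_k=k!^{1/\alpha}\prod_{j=1}^k\log(e+j)$. Notice also that they are produced without changing the neutral branch. For instance, one may keep the branch $x+2^\alpha x^{1+\alpha}$ of [11] and perturb only the branch $2x-1$.

### 5.2. Surface diffeomorphisms

Let $f$ be an analytic diffeomorphism of a compact surface, with a dominated splitting over its nonwandering set. Baladi, Pujals and Sambarino [1] proved that
$$d_f(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\sum_{\substack{f^nx=x\\x\text{ hyperbolic}}}\frac1{|\det(Df^n(x)-I)|}\Big)$$
continues holomorphically to the plane with finitely many slits. This fails for $\mathcal C^\infty$ diffeomorphisms.

Take $\alpha=2$, $I_0=[0,1/3]$, $I_1=[2/3,1]$ and $T_0(x)=x+18x^3$. By Theorem 2, there is a smooth decreasing branch $T_1$ for which the unit circle is a natural boundary of $d$. Perform Smale's horseshoe construction on the sphere, using $(T_0(x),y/3)$ and $(T_1(x),1-y/3)$ on two vertical strips of a slightly enlarged unit square. Give the sink and the source real eigenvalues of distinct moduli. The nonwandering set then has a dominated splitting.

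The sink and the source contribute entire factors to $d_f$. Each hyperbolic fixed point of $f^n$ in the horseshoe contributes the corresponding term of $\log d$, multiplied by $1+O(3^{-n})$. Hence $d_f/d$ is holomorphic in $\{|z|<3\}$ and not identically zero, and the unit circle is a natural boundary of $d_f$.

## Appendix: Weighted determinants

Let $T$ be of class $\mathcal C^M$, with $\tau(M)<\infty$. Consider a complex weight $\psi$ that is admissible near $I_j$ for $j\ge1$. On $I_0$, assume that $\psi=(T_0')^{-t}e^\phi$, with $t\in\mathbb C$ and $\phi$ admissible. By Lemma 4, this covers $\psi=|T'|^{-t}e^\phi$ whenever $\phi$ is piecewise of class $\mathcal C^M$. For small $z$, set
$$d_\psi(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\sum_{\substack{T^nx=x\\x\ne0}}\frac{\prod_{k<n}\psi(T^kx)}{1-1/(T^n)'(x)}\Big).$$
After rescaling $z$, we may assume that $\psi(0)=1$.

**Proposition 14.** *Theorem 5 holds for $d_\psi$, with the factor $|G_{j,n}'|$ in $\mathcal L_{j,n}$ replaced by $(\psi\circ G_{j,n})\prod_{k=1}^n\psi\circ g_0^k$.*

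*Proof.* In the proof of Lemma 6, replace $V$ by $tV+\phi\circ X$. This function is small, because $\phi(0)=0$ after normalization. The resulting function $E$ satisfies the same estimates, and $E(u+1)=\psi(P(u+1))E(u)$ for real $u$. Thus (6) holds with $\prod_{k=1}^n\psi\circ g_0^k$ in place of $(g_0^n)'$, and likewise for $n_0$.

In Lemma 8, replace $|g_j'|$ in the definition of $F$ by the admissible function $\psi\circ g_j$. The estimates (7) are unchanged, and the rest of the argument uses no other property of the weight. The trace computation gives $d_\psi=\det(I-Q)$ for small $z$. ∎

The choice $\psi=1/(|T'|T')$ gives the function $d_2$ used in §3. More generally, the zeta function with weight $\psi$ equals $d_{\psi/T'}/((1-z)d_\psi)$. It therefore continues meromorphically to a slit disc of radius greater than $1$, and to $\mathbb C\setminus[1,\infty)$ when $\tau(M)=0$.
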